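\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\SPQO}{\textup{\textsc{Simultaneous PQ-Ordering}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\fixed}{fixed}

\title{Simultaneous PQ-Ordering by Variable Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An instance of \SPQO{} is a directed acyclic graph of PQ-trees.  The
  task is to pick a circular order from each tree so that, along every
  arc, the order of the parent extends that of the child.  Bl\"asius
  and Rutter proved that this $\mathcal{NP}$-complete problem can be
  solved in quadratic time on \emph{2-fixed} instances.  We give a
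  short proof of their theorem.

  We write an instance as a system of equations whose variables are
  the rotations of the P-nodes.  In a 2-fixed instance, after some
  trivial deletions, every variable occurs at most twice.  In any
  system with this property a variable of maximum degree can be
  eliminated, and the property is preserved.  This invariant replaces
  the expansion graph of the original proof and its analysis.
  Reversing arcs need no separate treatment, and the same algorithm
  also solves the larger class of \emph{1-critical} instances.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many embedding problems come down to choosing several circular orders
that have to fit together.  For example, to draw two planar graphs so
that they agree on a common subgraph, one has to order the edges around
each vertex in both graphs, and the two orders must agree on the common
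edges.  Often the admissible choices for each single order are
described by a PQ-tree, and the difficulty lies in their interaction.

Bl\"asius and Rutter~\cite{br} captured this situation in the problem
\SPQO.  Here PQ-trees are joined by arcs, each of which requires the
order of its source to extend the order of its target, or the reversal
of that order.  They showed that the problem is
$\mathcal{NP}$-complete.  Their main theorem states that quadratic time
suffices if a recursively defined parameter, the \emph{fixedness}, is
at most~2 for every P-node.  We show that in such an instance the
fixedness just counts the occurrences of a variable in a system of
equations, and that the theorem then follows by eliminating the
variables one at a time.

\subsection{Related Work}
\label{sec:related-work}

We discuss the original proof, the closest later work and the tools we
need in turn, and point out what we take from each.

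\paragraph{Simultaneous PQ-Ordering.}

The proof in~\cite{br} enlarges the instance.  Whenever two children
constrain the same P-node, they receive a common child obtained by
projection and intersection.  Iterating this, with exceptions that
prevent infinite repetition, gives the \emph{expansion graph}.  One
shows that this graph is well defined and equivalent to the input.  If
the instance is \emph{1-critical}, which is a condition on the
expansion graph, one further shows that this graph has quadratic size,
can be built in quadratic time and can be solved bottom-up.  An
induction over the expansion graph proves that 2-fixed instances are
1-critical, and a second pass through the argument adds reversing arcs.
We keep the local ingredients of that proof: intersecting two
projections, Boolean variables for Q-nodes, and the elementary facts in
Section~\ref{sec:preliminaries}, which we prove again.

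The theorem has since been applied to clustered
planarity~\cite{br-cluster} and to variants of level
planarity~\cite{beyond}.  Liotta, Rutter and Tappini~\cite{lrt} make
its hypothesis easier to check.  These papers invoke the theorem as it
stands.

\paragraph{Synchronized Planarity.}

Bl\"asius, Fink and Rutter~\cite{bfr} give a quadratic-time algorithm
for embedding a planar graph in which the rotations of certain pairs of
vertices are tied together.  It rewrites the graph by local operations,
whose analysis involves splitting and joining planar embeddings,
cutvertices and triconnected components.  We use none of its results,
but we owe three ideas to it: rewriting an instance instead of
enlarging it, measuring progress by degrees minus three, and the
observation that a constraint of maximum degree can always be processed
(see also~\cite{fr}).  Our rules are relatives of its operations
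\texttt{PropagatePQ} and \texttt{SimplifyMatching}.  They also resemble
Davis--Putnam resolution~\cite{dp} on formulas in which each variable
occurs at most twice.

\paragraph{PQ-Trees.}

PQ-trees are due to Booth and Lueker~\cite{bl}.  We work with the
unrooted version, also known as PC-trees~\cite{hm}.  As in~\cite{br},
we use Booth's linear-time intersection algorithm~\cite{booth} as a
subroutine.

\subsection{Contribution and Outline}
\label{sec:contribution}

Our contribution is a class of equation systems that captures the
2-fixed instances and is closed under eliminating a variable.  It is
defined by counting occurrences, and involves neither a DAG nor planar
embeddings.  Consequently, no auxiliary structure has to be built or
analyzed.

Section~\ref{sec:preliminaries} collects three facts on orders and
PQ-trees.  In Section~\ref{sec:elimination} we introduce the equations
and the elimination rules.  Section~\ref{sec:two-fixed} shows that the
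rules solve every 2-fixed instance, and Section~\ref{sec:time} bounds
the running time.  This completes the proof of the main theorem
(Theorem~\ref{thm:main}).  The time bound of~\cite{br} holds for all
1-critical instances, so we show in Section~\ref{sec:one-critical} that
our algorithm solves these as well (Theorem~\ref{thm:critical}).  The
expansion graph is used only there, because it defines that class.

\section{Preliminaries}
\label{sec:preliminaries}

We first consider circular orders, and then explain how a constraint
between two PQ-trees splits into constraints on single nodes.

\subsection{Circular Orders and Permutations}

All orders are circular orders of finite sets.  We write $-O$ for the
reversal of an order $O$, $O|_F$ for its restriction to a subset $F$,
and $\varphi(O)$ for its image under a bijection $\varphi$.  A set with
at most two elements has only one order.  The next two proofs give
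linear-time constructions.

\begin{lemma}
  \label{lem:merge}
  Orders $O_1$ and $O_2$ of subsets $F_1, F_2 \subseteq E$ have a
  common extension to $E$ if and only if they agree on $F_1 \cap F_2$.
\end{lemma}
\begin{proof}
  Necessity is clear.  If $F_1 \cap F_2 = \emptyset$, concatenate the
  two orders.  Otherwise, insert into $O_1$, directly after each common
  element, the maximal run of elements of $F_2 \setminus F_1$ that
  follows it in $O_2$.  Insert the rest of $E$ anywhere.
\end{proof}

\begin{lemma}
  \label{lem:loop}
  Let $\varphi$ be a permutation of a set $E$ with $|E| \ge 3$.  Some
  order $O$ of $E$ satisfies $O = \varphi(O)$ if and only if the cycles
  of $\varphi$ are of equal length.  Some order satisfies
  $O = -\varphi(O)$ if and only if $\varphi$ is an involution with at
  most two fixed points.
\end{lemma}
\begin{proof}
  If $E$ is placed on a regular polygon according to $O$, then
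  $\varphi$ is a rotation in the first case and a reflection in the
  second.  Thus the conditions are necessary.  Conversely, if all
  cycles have length $k$, pick one element $a_i$ from each and take
  \[
    a_1 \dots a_r \;\; \varphi(a_1) \dots \varphi(a_r) \;\; \dots \;\;
    \varphi^{k-1}(a_1) \dots \varphi^{k-1}(a_r).
  \]
  In the second case, pick one element $a_i$ from each cycle of
  length~2 and take
  $u\, a_1 \dots a_r\, v\, \varphi(a_r) \dots \varphi(a_1)$, where $u$
  and $v$ are the fixed points, omitted if they do not exist.
\end{proof}

\subsection{PQ-Trees}

A \emph{PQ-tree} $T$ is an unrooted tree whose inner nodes have degree
at least~3 and are either P-nodes or Q-nodes.  A \emph{rotation}
$\rot(\mu)$ of an inner node $\mu$ is an order of its edges.  A P-node
may take any rotation.  A Q-node takes a given reference rotation or
its reversal, and a \emph{bit} records which.  A choice of rotations
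embeds $T$ in the plane and so defines an order $\ord(T)$ of the
leaves.  The orders arising in this way are \emph{represented} by $T$;
they are closed under reversal.  We call $T$ \emph{proper} if its
P-nodes have degree at least~4.  This can always be arranged by
declaring the nodes of degree~3 to be Q-nodes.

The \emph{branches} of an inner node $\mu$ are the sets of leaves of
$T$ in the components of $T - \mu$.  Each branch is consecutive in
$\ord(T)$, and restricting $\ord(T)$ to one leaf from each branch gives
$\rot(\mu)$.  If $T$ has $\ell \ge 2$ leaves, counting edges shows
\begin{equation}
  \label{eq:degrees}
  \sum_{\mu \text{ inner}} (\deg(\mu) - 2) = \ell - 2 .
\end{equation}
In particular, the number $|T|$ of nodes is in $\mathcal O(\ell)$.  We
need two standard operations.

\begin{compactdesc}
\item[Projection] A set $L$ of leaves \emph{fixes} $\mu$ if it meets at
  least three branches of $\mu$.  Let $F_\mu$ be the set of edges of
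  $\mu$ leading to these branches.  The projection $T|_L$ is the
  subtree spanned by $L$, with nodes of degree~2 suppressed.  Its inner
  nodes are the fixed nodes, and the rotations $\rot(\mu)|_{F_\mu}$
  give it the order $\ord(T)|_L$.  It can be computed in linear time.
\item[Intersection] Given PQ-trees $T_1$ and $T_2$ with the same
  leaves, one can in linear time either find that they represent no
  common order, or compute a proper PQ-tree $T_1 \cap T_2$ representing
  exactly their common orders~\cite{booth}.  (Root both trees at the
  same leaf to apply the algorithm for rooted trees.)
\end{compactdesc}

\medskip
A proper PQ-tree $T'$ \emph{refines} $T$ if its leaf set $L$ consists
of leaves of $T$ and all its orders are represented by $T|_L$.  In this
situation, choose for every fixed node $\mu$ of $T$ a set
$R_\mu \subseteq L$ of \emph{representatives}, one from each branch of
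$\mu$ that meets $L$.  Put $B_\mu = T'|_{R_\mu}$, and identify the
leaves of $B_\mu$ with $F_\mu$.

\begin{lemma}
  \label{lem:split}
  Let $T'$ refine $T$, and let $\eps \in \{+,-\}$.
  \begin{compactenum}[(a)]
  \item Rotations of $T$ and $T'$ satisfy $\eps \ord(T)|_L = \ord(T')$
    if and only if they satisfy
    $\eps \rot(\mu)|_{F_\mu} = \ord(B_\mu)$ for every fixed node $\mu$.
  \item Every P-node $\nu$ of $T'$ is a node of exactly one $B_\mu$,
    and it keeps its degree there.  We say that $\nu$ \emph{stems from}
    $\mu$.
  \item If $\mu$ is a Q-node, then $B_\mu$ has a single inner node,
    which is a Q-node.  Hence the condition for $\mu$ in (a) says that
    two bits are equal, or that they differ.
  \end{compactenum}
\end{lemma}
\begin{proof}
  (a) Both orders are represented by $T|_L$.  Thus they are equal if
  and only if they induce the same rotation at each of its inner nodes,
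  that is, if and only if they agree on each $R_\mu$.

  (b) An edge of $T|_L$ splits $L$ into two sides $X$ and $Y$, which
  are consecutive in every order of $T'$.  We claim that one side lies
  within a branch of $\nu$.  Otherwise, pick $a, a' \in X$ from
  different branches and $b, b' \in Y$ from different branches.  If
  these are four distinct branches, a suitable rotation of $\nu$ makes
  $a, a'$ alternate with $b, b'$.  If not, we may assume that $a$ and
  $b$ share a branch, which then contains neither $a'$ nor $b'$.
  Reversing all rotations inside this branch swaps $a$ and $b$ in the
  order of the four leaves, so they alternate either before or
  afterwards.  In both cases $X$ is not consecutive, which proves the
  claim.

  Direct each edge of $T|_L$ away from a side that lies within a branch
  of $\nu$, and let $\mu$ be a sink.  It is not a leaf, because no
  branch of $\nu$ contains all leaves but one.  Every branch of $\mu$
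  in $T|_L$ lies within a branch of $\nu$.  Hence $R_\mu$ meets all
  branches of $\nu$, and $\nu$ keeps its degree in $B_\mu$.  For any
  other inner node $\mu'$ of $T|_L$, all branches but one lie within a
  single branch of $\mu$.  Hence $R_{\mu'}$ meets at most two branches
  of $\nu$, and $\nu$ is not a node of $B_{\mu'}$.

  (c) The tree $B_\mu$ represents only the two possible values of
  $\rot(\mu)|_{F_\mu}$.  A tree with two inner nodes has more orders,
  and so has a P-node, whose degree would be at least~4 by~(b).
\end{proof}

\section{Simultaneous PQ-Ordering}
\label{sec:spqo}

An instance of \SPQO{} is a DAG $D$ whose vertices are PQ-trees;
parallel arcs are allowed.  Each arc $(T, T')$ carries a sign $\eps$
and an injective map that identifies the leaves of $T'$ with a set $L$
of leaves of $T$.  The arc is \emph{reversing} if the sign is negative,
and it \emph{fixes} the nodes of $T$ that $L$ fixes.  A \emph{solution}
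is a choice of rotations with $\eps \ord(T)|_L = \ord(T')$ for every
arc.

We first \emph{normalize} $D$.  That is, we make all trees proper and,
going through the arcs top-down, replace $T'$ by $T' \cap T|_L$.  If an
intersection is empty, there is no solution.  Otherwise we obtain an
equivalent instance in which the target of every arc refines its
source.  Following~\cite{br}, we assume from here on that $D$ is
normalized.

Let $\nu$ be a P-node of a tree $T$, and let $c(\nu)$ be the number of
arcs leaving $T$ that fix $\nu$.  Let $\mu_1, \dots, \mu_r$ be the
nodes from which $\nu$ stems, one for each arc entering $T$.  They are
P-nodes by Lemma~\ref{lem:split}(c).  The \emph{fixedness} of $\nu$ is
\begin{equation}
  \label{eq:fixed}
  \fixed(\nu) = c(\nu) + \sum_{i=1}^{r} (\fixed(\mu_i) - 1),
\end{equation}
and $D$ is \emph{2-fixed} if no P-node has fixedness above~2.  Since
$\deg(\mu_i) \ge \deg(\nu)$, treating the nodes of degree~3 as Q-nodes
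does not change the fixedness of any other node.

\subsection{Equations and Their Elimination}
\label{sec:elimination}

A \emph{variable} $x$ ranges over the orders of a set $E(x)$ of size
$\deg(x) \ge 4$.  A \emph{literal} is an expression $\pm\varphi(x)$,
where $\varphi$ is a bijection that renames the elements of $E(x)$.  An
\emph{equation} has the form
\[
  \lambda|_F = B .
\]
Its \emph{head} $\lambda$ is a literal, and $F$ consists of at least
three of the elements that $\lambda$ orders.  Its \emph{body} $B$ is a
PQ-tree with leaf set $F$, in which the rotation of each P-node is
given by a literal and that of each Q-node by a bit.  The equation
holds if $\lambda|_F = \ord(B)$.  Note that only the head is
restricted: a variable in a body has the same degree as its node.

A \emph{system} consists of variables, bits, equations and \emph{parity
  constraints}, each of which requires two bits to be equal or to
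differ.  Bits do not count as variables.  The \emph{occurrences} of a
variable are the heads and the body nodes at which it appears.  By
Lemma~\ref{lem:split}, the instance $D$ is equivalent to a system
$\Sigma(D)$ whose variables are its P-nodes.  Each arc contributes an
equation for every P-node it fixes and a parity constraint for every
Q-node it fixes.

An equation is a \emph{link} if $F$ contains all elements ordered by
the head and the body is a single P-node.  A link simply equates two
literals, and we may read it in either direction.  The following rules
eliminate a variable $x$ \emph{that occurs at most twice}.

\begin{description}
\item[Substitute.] If a link joins $x$ to a variable $y \ne x$, write
  it as $x = \pm\varphi(y)$.  Delete $x$ and the link, and insert
  $\pm\varphi(y)$ at the other occurrence of $x$, if there is one.

\item[Loop.] If a link has the form $x = \pm\varphi(x)$, test it with
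  Lemma~\ref{lem:loop}.  If it is solvable, delete it together with
  $x$.  Otherwise reject.

\item[Resolve.] If $x$ occurs in no link and in no body, delete $x$ and
  its equations.  If there were two, write them as
  $\eps_i\, x|_{F_i} = B_i$ for $i = 1, 2$ by renaming leaves, and let
  $F = F_1 \cap F_2$.  If $|F| \ge 3$, compute
  $S = B_1|_F \cap B_2|_F$, and reject if the intersection is empty.
  Otherwise give the nodes of $S$ new variables and bits.  As $S$
  refines $B_1$ and $B_2$, Lemma~\ref{lem:split} splits the conditions
  \begin{equation}
    \label{eq:resolve}
    \eps_1 \ord(B_1)|_F = \ord(S)
    \quad\text{and}\quad
    \eps_2 \ord(B_2)|_F = \ord(S)
  \end{equation}
  into equations and parity constraints.  Add these to the system.
\end{description}

The intersection is taken of plain PQ-trees, regardless of whether some
of their nodes carry the same variable or bit.

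\begin{lemma}
  \label{lem:sound}
  A rule rejects only unsolvable systems.  If it does not reject, the
  new system is solvable if and only if the old one is.  Moreover, no
  old variable gains occurrences, and every new variable occurs exactly
  twice.
\end{lemma}
\begin{proof}
  This is clear for Substitute and Loop, and for Resolve if $x$ occurs
  at most once.  In the remaining case, fix values for all old bits and
  all old variables except $x$.  By Lemma~\ref{lem:merge}, some value
  of $x$ satisfies its two equations if and only if
  $\eps_1 \ord(B_1)|_F = \eps_2 \ord(B_2)|_F$.  For $|F| \le 2$ this
  always holds.  For $|F| \ge 3$ it holds if and only if both sides
  equal one order represented by $S$, that is, if and only if
  \eqref{eq:resolve} can be satisfied.

  Each P-node of $B_1$ or $B_2$ becomes the head of at most one new
  equation.  By Lemma~\ref{lem:split}(b) and~(c), each P-node of $S$
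  lies in exactly one new body for each of the two conditions
  in~\eqref{eq:resolve}.
\end{proof}

Resolve may create several variables.  To see that it nevertheless
makes progress, we use the potential $\Phi = \sum_x (\deg(x) - 3)$,
where the sum runs over all variables.

\begin{lemma}
  \label{lem:potential}
  Every rule that does not reject decreases $\Phi$.
\end{lemma}
\begin{proof}
  Deleting $x$ decreases $\Phi$ by $\deg(x) - 3 \ge 1$.  If a tree $S$
  with $k \ge 1$ inner nodes is created, then by~\eqref{eq:degrees} its
  variables contribute at most $|F| - 2 - k \le \deg(x) - 3$.  They
  contribute exactly $\deg(x) - 3$ only if $F = E(x)$ and $S$ is a
  single P-node.  This node would stem from a P-node of degree $|F|$ in
  $B_1$.  Then the first equation would be a link, which Resolve
  excludes.
\end{proof}

The algorithm applies rules to $\Sigma(D)$ until one rejects or none
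applies.  We call such a sequence of steps a \emph{run}.  If no
variable is left, then only parity constraints remain.  We solve them
by propagating a value through each connected component, rejecting in
case of a conflict.  We then undo the steps in reverse order, and
obtain the value of each eliminated variable from its link, from
Lemma~\ref{lem:loop} or from Lemma~\ref{lem:merge}.  By
Lemma~\ref{lem:sound} the answer is correct.  Thus the only possible
failure is that the run gets \emph{stuck}, meaning that variables are
left but no rule applies.

\subsection{2-Fixed Instances}
\label{sec:two-fixed}

We first show that two occurrences per variable rule out this failure,
and then that 2-fixed instances lead to such systems.

\begin{lemma}
  \label{lem:twice}
  If every variable of a system occurs at most twice, then no run on it
  gets stuck.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:sound} the hypothesis is preserved, so it suffices
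  to find one applicable rule.  Let $x$ be a variable of maximum
  degree.  If $x$ occurs in the body of an equation $\lambda|_F = B$
  whose head is a literal of $y$, then
  \[
    \deg(x) \le |F| \le \deg(y) \le \deg(x).
  \]
  Equality holds throughout, so the equation is a link.  Hence either
  $x$ occurs in a link, and Substitute or Loop applies, or it occurs in
  no link and in no body, and Resolve applies.
\end{proof}

Call a P-node $\nu$ of $D$ \emph{loose} if $c(\nu) = \fixed(\nu) = 1$.

\begin{lemma}
  \label{lem:fixed}
  If $D$ is 2-fixed, the loose nodes can be eliminated from $\Sigma(D)$
  top-down.  Afterwards every variable $\nu$ occurs exactly
  $\fixed(\nu) \le 2$ times.
\end{lemma}
\begin{proof}
  In~\eqref{eq:fixed} we have $c(\mu_i) \ge 1$, so
  $\fixed(\nu) \ge c(\nu)$ holds for all $\nu$ by top-down induction.
  Hence the $i$th summand is~0 if $\mu_i$ is loose, and~1 otherwise.
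  In $\Sigma(D)$, the variable $\nu$ occurs $c(\nu)$ times as a head,
  and once for each $i$ in the body of an equation with head $\mu_i$.

  If $\nu$ is loose, all summands vanish, so all $\mu_i$ are loose.
  When its turn comes, $\nu$ therefore occurs only once, as a head, and
  Substitute or Resolve just deletes it with its equation.  In the end,
  any other variable $\nu$ is left with
  $c(\nu) + |\{i : \mu_i \text{ is not loose}\}| = \fixed(\nu)$
  occurrences.
\end{proof}

\subsection{Implementation Details}
\label{sec:time}

Let $n$ be the total size of the trees in $D$, and let $\Delta$ be the
largest number of arcs leaving one tree.  A direct implementation is
fast enough, because there are only linearly many steps and equations.

\begin{lemma}
  \label{lem:time}
  If $c(\nu) \le 2$ for every P-node $\nu$ of $D$, the algorithm takes
  $\mathcal O(n^2 + n\Delta)$ time, including normalization.
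\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:potential} there are $\mathcal O(n)$ steps.  Give
  an equation $\lambda|_F = B$ the weight $|F| - 2 \ge 1$.  Since
  $c(\nu) \le 2$, the total weight of $\Sigma(D)$ is $\mathcal O(n)$.
  It never grows: by~\eqref{eq:degrees} applied to $B_i|_F$, Resolve
  replaces its $i$th equation by equations of total weight at most
  $|F| - 2 \le |F_i| - 2$.  So at all times the equations have total
  size $\mathcal O(n)$.  As a step deletes at most two of them, only
  $\mathcal O(n)$ equations are ever created.  The body of each is one
  projection, so all bodies are computed in $\mathcal O(n^2)$ time.

  The remaining work in an application of Lemma~\ref{lem:split} takes
  $\mathcal O(|T|)$ time.  Two traversals of $T$ find a leaf of $L$ on
  each side of each edge, where there is one.  This gives all sets
  $F_\mu$ and $R_\mu$.  For a Q-node $\mu$, take three leaves of
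  $R_\mu$.  The inner node of $B_\mu$ is their median in $T'$.  It is
  found by three lowest common ancestor queries, which take constant
  time after linear preprocessing~\cite{ht}.  The required parity is
  read off from $\eps$ and the positions of the three leaves in two
  precomputed orders of $T$ and $T'$ in which all Q-nodes have their
  reference rotations.

  Thus, apart from the bodies, normalizing and splitting an arc
  $(T,T')$ takes $\mathcal O(|T|)$ time, which sums to
  $\mathcal O(n\Delta)$.  Finding a step by scanning the equations,
  performing it and later undoing it takes $\mathcal O(n)$ time.  The
  parity constraints are solved in time linear in their number.
\end{proof}

For a 2-fixed instance we have $c(\nu) \le \fixed(\nu) \le 2$.  We
eliminate the loose nodes first (Lemma~\ref{lem:fixed}), after which
the run cannot get stuck (Lemma~\ref{lem:twice}).  Together with
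Lemma~\ref{lem:time}, this proves the main theorem.

\begin{theorem}
  \label{thm:main}
  For a 2-fixed instance of \SPQO, possibly with reversing arcs, we can
  find a solution or decide that there is none in
  $\mathcal O(n^2 + n\Delta)$ time.
\end{theorem}

This bound is always at most quadratic in the size of the input.  It is
the bound $\mathcal O(n^2)$ of~\cite{br} if $\Delta \in \mathcal O(n)$,
as is assumed in the analysis of normalization there.  This assumption
can fail only if unboundedly many arcs are parallel.  As in~\cite{br},
one may also prescribe the orientations of some Q-nodes, since this
only fixes some bits when the parity constraints are solved.

\subsection{1-Critical Instances}
\label{sec:one-critical}

We recall the definition from~\cite{br}.  A \emph{critical triple}
consists of a P-node $\mu$ of a tree $T$ and two arcs $(T,T_1)$ and
$(T,T_2)$ that fix it.  An \emph{expansion step} projects $T_1$ and
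$T_2$ to representatives of the branches of $\mu$ met by both, and adds
the intersection as a common child of $T_1$ and $T_2$.  In the notation
of Resolve, this \emph{expansion tree} is $S$.  There are two
exceptions, both for the case that $T_1$ and $T_2$ are single P-nodes
whose leaves meet the same branches of $\mu$.  If $T_1 \ne T_2$, a
\emph{finalizing step} joins them by an arc instead, directed so that
no cycle arises.  If $T_1 = T_2$ is an expansion tree, nothing is
added.  The instance $D$ is \emph{1-critical} if treating all critical
triples, old and new, ends with a DAG $D_{\exp}$, the \emph{expansion
  graph}, in which every P-node is fixed by at most two arcs.

Lemma~\ref{lem:time} applies to such an instance, so we only have to
show that the algorithm does not get stuck.  We show that the order of
the steps is irrelevant for this, and then compare them with the
construction of $D_{\exp}$.  Signs, bits and parity constraints do not
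affect which rules apply, so we ignore them and let Loop always
succeed.  We also drop variables without occurrences, and identify
systems that differ only by renaming.

With these conventions, the result of eliminating $x$ depends only on
$x$.  Indeed, if $x$ occurs in two links, either substitution leaves
the same link.  The tree $S$ is unique, as a proper PQ-tree is
determined by the orders it represents~\cite{hm}.  For the same reason
$B_\mu$ does not depend on $R_\mu$, since it represents the rotations
that the orders of $T'$ induce at $\mu$.  Neither do the positions of
its variables, since each branch of $\mu$ in $T|_L$ lies within one
branch of any P-node stemming from $\mu$.

\begin{lemma}
  \label{lem:confluence}
  If some run on a system gets stuck, then every run on it does.
\end{lemma}
\begin{proof}
  Suppose that two variables $x \ne y$ can be eliminated.  We show that
  the two steps have the same result or commute, where a step that
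  rejects still does so after the other.  The lemma then follows by
  induction on $\Phi$, as in Newman's lemma~\cite{newman}.

  If a link joins $x$ and $y$, either step deletes this link and merges
  the two variables.  If $x$ and $y$ share no equation, neither step
  touches the equations of the other.  Otherwise they share an equation
  that is not a link, and one of them, say $x$, lies in its body.  Then
  $x$ is eliminated by Substitute, which deletes a link to some
  $z \ne y$ and renames $x$ to $z$.  The elimination of $y$ keeps this
  link, does not increase the number of occurrences of $x$ and is
  unaffected by the renaming.  So the steps commute.
\end{proof}

Call a system \emph{good} if no run on it gets stuck, and count
rejection as a good system.  By Lemma~\ref{lem:confluence}, a system is
good before a step if and only if it is good afterwards.

\begin{theorem}
  \label{thm:critical}
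  The statement of Theorem~\ref{thm:main} also holds for 1-critical
  instances.
\end{theorem}
\begin{proof}
  Let $x_1, \dots, x_t$ be the P-nodes of degree at least~4 in
  $D_{\exp}$, listed tree by tree in topological order.  Let
  $\Sigma_0 = \Sigma(D)$.  We obtain $\Sigma_j$ from $\Sigma_{j-1}$ by
  deleting the equations with head $x_j$.  They belong to distinct arcs
  of $D_{\exp}$, so there are at most two.  If there are two, we add
  the equations of the arcs created for their critical triple.  If this
  involves an empty intersection, the sequence ends with rejection
  instead.  In our list, the added heads come after $x_j$, and every
  head comes before the variables in its body.  Hence $\Sigma_j$
  involves only $x_{j+1}, \dots, x_t$, and the last system is good.

  Assume that $\Sigma_j$ is good.  In $\Sigma_{j-1}$ the variable $x_j$
  occurs at most twice, and only as a head.  So a rule eliminates it,
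  giving a system $\Sigma'$.  We show that $\Sigma'$, and thus
  $\Sigma_{j-1}$, is good.  If $x_j$ occurs at most once, then
  $\Sigma' = \Sigma_j$.  Otherwise there are three cases.

  \textbf{An expansion step is made and neither equation is a link.}
  This is exactly Resolve, so $\Sigma' = \Sigma_j$.

  \textbf{An expansion step is made and one equation is a link.}  Write
  the equations as $x_j = y$ and $x_j|_F = B$.  In $\Sigma'$ they are
  replaced by $y|_F = B$.  The expansion tree $S$ is a copy of $B$.  So
  in $\Sigma_j$ they are replaced by $y|_F = S$ and by links between
  the P-nodes of $B$ and their copies.  Eliminating the copies by
  Substitute turns $\Sigma_j$ into $\Sigma'$.

  \textbf{No expansion step is made.}  The two bodies are single nodes
  $y_1$ and $y_2$ with the same leaf set $F$.  If $|F| = 3$, they count
  as Q-nodes, no equation is added, and $\Sigma' = \Sigma_j$.
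  Otherwise, $\Sigma'$ contains the link $y_1 = y_2$ in place of the
  two equations, either at once or after we eliminate its only new
  variable by Substitute.  If a finalizing step is made, the resulting
  system is $\Sigma_j$.  If not, $y_1 = y_2$ is a node of an expansion
  tree.  By the count in Lemma~\ref{lem:sound}, it entered the sequence
  $\Sigma_0, \Sigma_1, \dots$ with two occurrences and gained none in
  later expansion steps, and finalizing steps add none either.  So it
  occurs only in this link, and Loop yields $\Sigma_j$.

  By backward induction $\Sigma(D)$ is good, and Lemma~\ref{lem:time}
  gives the running time.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have proved the quadratic time bound for 2-fixed instances of
\SPQO{} from one invariant, namely that every variable occurs at most
twice.  A variable of maximum degree can then be eliminated, and the
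degree sum of a tree bounds both the number of steps and the size of
the system.  The same algorithm solves all 1-critical instances without
constructing their expansion graphs.  It can be used wherever the
theorem is applied, for example to test in quadratic time whether two
biconnected graphs with a connected intersection have a simultaneous
embedding with fixed edges~\cite{br}.

\paragraph{Open problems.}
A step may spend time proportional to the degree of a variable while
decreasing the potential by only~1.  Can such steps be batched to give
a subquadratic algorithm?  Moreover, the rules are sound for every
instance.  It would be interesting to characterize the instances on
which they do not get stuck directly in terms of the input.

\begin{thebibliography}{ADD{\etalchar{+}}15}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[ADD$^{+}$15]{beyond}
P.~Angelini, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, M.~Patrignani, and
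I.~Rutter.
Beyond level planarity.
arXiv:1510.08274, 2015.

\bibitem[BFR23]{bfr}
T.~Bl\"asius, S.~D. Fink, and I.~Rutter.
Synchronized planarity with applications to constrained planarity
problems.
\emph{ACM Transactions on Algorithms}, 19(4), 2023.
arXiv:2007.15362.

\bibitem[BL76]{bl}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph
planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem[Boo75]{booth}
K.~S. Booth.
\emph{PQ-Tree Algorithms}.
PhD thesis, University of California, Berkeley, 1975.

\bibitem[BR11]{br}
T.~Bl\"asius and I.~Rutter.
Simultaneous PQ-ordering with applications to constrained embedding
problems.
arXiv:1112.0245, 2011.
Journal version in \emph{ACM Transactions on Algorithms}, 12(2), 2016.

\bibitem[BR15]{br-cluster}
T.~Bl\"asius and I.~Rutter.
A new perspective on clustered planarity as a combinatorial embedding
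problem.
arXiv:1506.05673, 2015.

\bibitem[DP60]{dp}
M.~Davis and H.~Putnam.
A computing procedure for quantification theory.
\emph{Journal of the ACM}, 7(3):201--215, 1960.

\bibitem[FR25]{fr}
S.~D. Fink and I.~Rutter.
Constrained planarity in practice: Engineering the synchronized
planarity algorithm.
\emph{Journal of Graph Algorithms and Applications}, 29(1):91--123,
2025.

\bibitem[HM03]{hm}
W.-L. Hsu and R.~M. McConnell.
PC trees and circular-ones arrangements.
\emph{Theoretical Computer Science}, 296(1):99--116, 2003.

\bibitem[HT84]{ht}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem[LRT19]{lrt}
G.~Liotta, I.~Rutter, and A.~Tappini.
Simultaneous FPQ-ordering and hybrid planarity testing.
arXiv:1910.10113, 2019.

\bibitem[New42]{newman}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
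\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\end{thebibliography}

\end{document}
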